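\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Effective divisors on Hilbert schemes of points beyond interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective cone of the Hilbert scheme of points on $\PP^2$ is spanned by the boundary and the Brill--Noether divisor of a vector bundle satisfying interpolation. We show that this description fails on $\PP^d$ for every $d\geq 3$, for infinitely many numbers of points. It also fails on a very general surface of degree at least $9$ in $\PP^3$. In these cases we solve the interpolation problem in all ranks and prove that the resulting divisor is big. The main tool is a Clifford inequality for semistable bundles on very general complete intersection curves, which is sharp at every integer slope.
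\end{abstract}

\maketitle

\section{Introduction}

\noindent
Vector bundles are the main source of divisors on Hilbert schemes of points. Let $E$ be a bundle of rank $r$ on $\PP^d$, and let $V$ be an $rn$-dimensional space of its sections. A scheme $Z$ of length $n$ gives a square matrix
\[
V\longrightarrow H^0(E|_Z).
\]
If this matrix is invertible for general $Z$, then $E$ is said to satisfy \textit{interpolation} for $n$ points. The determinant then cuts out the \textit{Brill--Noether divisor} $D_E$. On the plane, these divisors and the boundary generate the effective cone. The purpose of this paper is to decide whether the same is true in higher dimension.

\medskip\noindent
Write $\PP^{d[n]}$ for the closure of the locus of reduced schemes in the Hilbert scheme. It carries two natural Cartier divisors: the locus $H$ of schemes meeting a hyperplane, and the locus $B$ of nonreduced schemes. The class of $D_E$ is proportional to $\mu(E)H-\frac12B$, where $\mu(E)$ is the slope. Huizenga proved that the effective cone of $\PP^{2[n]}$ is spanned by $B$ and by $D_E$, where $E$ has the least slope among the bundles satisfying interpolation \cite{Hui2}. Both $D_E$ and this minimization problem make sense for every $d$, so we ask:

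\medskip
\textbf{Question 1:} \textit{Does interpolation compute the effective cone of $\PP^{d[n]}$, at least in the plane spanned by $H$ and $B$?}

\medskip\noindent
Consider $284$ general points $Z\subset\PP^3$. Since $h^0(\OO(10))=286$, the minimal free resolution of $\II_Z$ begins with $\OO(-10)^2$. These two generators cut out a smooth curve $C\supset Z$ of degree $100$ and genus $801$, and $Z$ is a general divisor on $C$. The line bundle $\OO_C(10)$ has exactly $284$ sections.

\medskip\noindent
We look at $C$ in two ways. As a complete intersection, it has no semistable bundle of slope smaller than that of $\OO_C(10)$ with $284$ sections per unit of rank. It follows that $\OO(10)$ solves the interpolation problem for $Z$. As an abstract curve of genus $801$, it is a deformation of a curve on a K3 surface. This forces $10H-\frac12B$ to be big on the symmetric product $C^{(284)}$, and then on all of $\PP^{3[284]}$. So the best Brill--Noether divisor lies in the interior of the effective cone. The same happens in every higher dimension.

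\begin{thmA}[Theorems \ref{thm:interp} and \ref{thm:big}]
Let $d\geq 3$, $k\geq 10$ and $n=\binom{k+d}{d}-d+1$. The least slope of a vector bundle on $\PP^d$ satisfying interpolation for $n$ points is $k$, and the class $kH-\frac12B$ is big on $\PP^{d[n]}$. In particular, Question 1 has a negative answer for every $d\geq3$.
\end{thmA}

\noindent
The singularities of $\PP^{d[n]}$ are not the cause. The same conclusion holds for the smooth Hilbert scheme of $83$ points on a very general surface of degree at least $9$ in $\PP^3$ (Proposition \ref{prop:surface}).

\medskip\noindent
To exclude bundles of every rank we need the following inequality. Here slopes are normalized so that $\OO_C(t)$ has slope $t$.

\begin{thmB}[Theorem \ref{thm:clifford}]
Let $C\subset \PP^m$ be a very general complete intersection curve, and let $\beta$ be the piecewise linear interpolation of its Hilbert function. Every semistable bundle $F$ on $C$ satisfies
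\[
h^0(F)\leq \rk(F)\,\beta(\mu(F)).
\]
\end{thmB}

\subsection{Detailed results}
Throughout, $X\subset\PP^m$ is a smooth complex complete intersection of dimension $d\geq 2$. The case $X=\PP^d$ is included. A vector bundle $E$ on $X$, or on a curve in $\PP^m$, has slope
\[
\mu(E)=\frac{\deg E}{\rk(E)\,\deg\OO(1)},
\]
with degrees taken with respect to the hyperplane class.

\begin{definition}
A vector bundle $E$ on $X$ \textit{satisfies interpolation for $n$ points} if $H^0(E)\to H^0(E|_Z)$ is surjective for a general reduced $Z$ of length $n$. We set
\begin{align*}
\iota(X,n)&=\inf\{\mu(E)\mid E \text{ satisfies interpolation for $n$ points}\},\\
\sigma(X,n)&=\inf\{t\in\QQ\mid \text{a positive multiple of } tH-\tfrac12B \text{ is effective on } X^{[n]}\}.
\end{align*}
\end{definition}

\noindent
We impose no stability condition on $E$ and no condition on its higher cohomology. If $\Pic X=\ZZ\cdot\OO(1)$, then $\sigma\leq\iota$, and Question 1 asks whether equality holds.

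\medskip\noindent
Fix $k\geq 1$ and put
\begin{equation}\label{eq:n}
N=h^0(\OO_X(k)),\qquad n=N-d+1.
\end{equation}
Let $C\subset X$ be a smooth curve cut out by $d-1$ hypersurfaces of degree $k$. Let $g$ be its genus, and let $e=\deg\OO_C(k)=k^d\deg X$.

\begin{theorem}\label{thm:interp}
If $X$ is very general, then $\iota(X,n')=k$ for $n\leq n'\leq N$.
\end{theorem}

\begin{theorem}\label{thm:big}
Suppose that $g\geq2$, $n\geq2$ and
\begin{equation}\label{eq:ineq}
e^2>(n-1)(4g+n-1).
\end{equation}
Then $kH-\frac12B$ is big on $X^{[n]}$, and so $\sigma(X,n)<k$. These hypotheses hold for $X=\PP^d$ when $d\geq3$ and $k\geq10$. They hold for every $X$ of dimension $d\geq 3$ when $k\gg0$.
\end{theorem}

\noindent
For a complete intersection curve of type $(k_1,\dots,k_{m-1})$, the function in Theorem B is
\begin{equation}\label{eq:beta}
\beta(t)=\sum_{0\leq a_i<k_i}\big(t+1-a_1-\dots-a_{m-1}\big)_+ ,\qquad x_+=\max(x,0).
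\end{equation}

\begin{theorem}\label{thm:clifford}
Let $C\subset\PP^m$ be a very general complete intersection of type $(k_1,\dots,k_{m-1})$. Then $h^0(F)\leq\rk(F)\beta(\mu(F))$ for every semistable bundle $F$ on $C$. Equality holds for $F=\OO_C(t)^{\oplus r}$, for all $t\in\ZZ$.
\end{theorem}

\noindent
The proofs of Theorems \ref{thm:interp} and \ref{thm:clifford} go as follows. We specialize $C$ to a tower of cyclic covers of $\PP^1$. At each step of the tower, the Harder--Narasimhan slopes of the direct image of a semistable bundle are no more spread out than those of the direct image of $\OO$. Since $\beta$ is convex, Theorem \ref{thm:clifford} follows by induction. We then apply it to the curve cut out by the forms of degree $k$ in the ideal of $Z$. For Theorem \ref{thm:big}, the same curve exhibits $X^{[n]}$, birationally, as a family of symmetric products over a Grassmannian.

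\medskip\noindent
\textbf{Relation to existing literature:} The problem of minimizing the slope of a bundle with interpolation, as a way to compute the effective cone, was posed for $\PP^2$ in \cite[Question 1.2]{Hui1}. It was studied in \cite{Hui1,ABCH} and solved in \cite{Hui2}. The method was extended to all moduli spaces of sheaves on $\PP^2$ in \cite{CHW}, and to $\PP^1\times\PP^1$ in many cases in \cite{Ryan}. These works solve the interpolation problem by isolating a piece of a resolution of $\II_Z$. In \cite[Theorem A]{LLR} this piece is located inside the minimal free resolution. We use that technique with the piece $\OO(-k)^{d-1}\to\II_Z$ of lowest degree.

\medskip\noindent
In higher dimension, \cite{CHS} studies the cohomology of general kernel bundles, and \cite{Mor} computes cones of cycles on $\PP^{3[3]}$. We know of no earlier example of a variety of Picard rank one and dimension at least two with $\sigma<\iota$.

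\medskip\noindent
Clifford inequalities in arbitrary rank were obtained by wall-crossing on a surface for plane curves \cite{FL}, for curves of type $(2,2,5)$ \cite{Li}, and in the related setting of \cite{Liu}. Theorem \ref{thm:clifford} covers every type and codimension. It needs $C$ to be very general, and we do not claim that it is optimal at nonintegral slopes. Curves on K3 surfaces were used to study the nef cone of symmetric products by Pacienza \cite{Pac}. Our input on K3 surfaces is the bound on extremal rays of \cite{BM,BHT}.

\section*{Organization of the paper}
\noindent
Section \ref{sec:prelim} fixes notation and constructs the fibration of $X^{[n]}$ by symmetric products. Sections \ref{sec:clifford}, \ref{sec:interp} and \ref{sec:big} prove Theorems \ref{thm:clifford}, \ref{thm:interp} and \ref{thm:big}, in this order. Section \ref{sec:examples} treats surfaces, shows that the range in Theorem \ref{thm:interp} is optimal on $\PP^d$, and lists small examples.

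\section{Preliminaries}\label{sec:prelim}

\noindent
We work over $\mathbb{C}$. A property holds for a \textit{very general} point of an irreducible variety if it holds outside a countable union of proper closed subsets.

\subsection{Tautological bundles}
For a smooth projective variety $Y$, let $Y^{[n]}$ be the closure of the locus of reduced subschemes in the Hilbert scheme of $n$ points, with its reduced structure. It is irreducible of dimension $n\dim Y$. For a curve it is the symmetric product $Y^{(n)}$.

\medskip\noindent
A bundle $E$ of rank $r$ on $Y$ induces a bundle $E^{[n]}$ of rank $rn$ on $Y^{[n]}$, with fiber $H^0(E|_Z)$ at $Z$. A line bundle $L$ induces a line bundle $L_n$, which is the pullback of the symmetrization of $L^{\boxtimes n}$ under the Hilbert--Chow morphism. We put $H=\OO(1)_n$ and $\frac12B=-c_1(\OO^{[n]})$. The standard formula for the determinant of a direct image under a finite flat map gives
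\begin{equation}\label{eq:det}
c_1(E^{[n]})=(\det E)_n-\tfrac r2B.
\end{equation}
These constructions commute with restriction to $C^{(n)}\subset Y^{[n]}$ for a smooth curve $C\subset Y$.

\medskip\noindent
If $E$ satisfies interpolation, choose $V\subset H^0(E)$ that maps isomorphically onto $H^0(E|_Z)$ for a general $Z$. The divisor $D_E$ is the zero scheme of the determinant of $V\otimes\OO\to E^{[n]}$, so its class is \eqref{eq:det}.

\subsection{Complete intersection curves}
A complete intersection curve $C$ is arithmetically Cohen--Macaulay. If it has type $(k_1,\dots,k_{m-1})$, its Hilbert series is
\[
\frac{1}{(1-z)^{2}}\prod_i(1+z+\dots+z^{k_i-1}).
\]
Hence the function \eqref{eq:beta} satisfies $\beta(t)=h^0(\OO_C(t))$ for all $t\in\ZZ$. It is linear between consecutive integers, zero for $t\leq-1$, and strictly increasing for $t\geq-1$.

\subsection{The curve through a general scheme}
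Keep the notation \eqref{eq:n}. Let $G$ be the Grassmannian of $(d-1)$-dimensional subspaces $K\subset H^0(\OO_X(k))$. Let $G^\circ\subset G$ be the dense open set where $K$ cuts out a smooth curve $C_K$. Since $X$ and $C_K$ are complete intersections,
\begin{equation}\label{eq:h0}
H^0(\OO_{C_K}(k))=H^0(\OO_X(k))/K,\qquad\text{so}\qquad h^0(\OO_{C_K}(k))=n.
\end{equation}
Consider the relative symmetric product
\[
W=\{(K,Z)\mid K\in G^\circ,\ Z\in C_K^{(n)}\},
\]
with its projections $p:W\to X^{[n]}$ and $q:W\to G^\circ$. The map $q$ is smooth and projective, with irreducible fibers.

\begin{lem}\label{lem:birational}
The map $p$ is birational, and $K=H^0(\II_Z(k))$ for a general $(K,Z)\in W$.
\end{lem}

\begin{proof}
We have $\dim G=(d-1)n$, so $W$ is irreducible of dimension $dn=\dim X^{[n]}$. By \eqref{eq:h0}, no nonzero section of $\OO_{C_K}(k)$ vanishes at $n$ general points of $C_K$. Thus $K=H^0(\II_Z(k))$ on a dense open subset of $W$. The map $p$ is injective on this subset, so it is birational.
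\end{proof}

\subsection{Big line bundles}
We refer to \cite[\S2.2]{Laz} for the following facts. A line bundle on a projective variety is big if and only if a positive multiple is the sum of an ample and an effective divisor. Bigness is an open numerical condition. It can be checked after pullback by a birational morphism.

\begin{lem}\label{lem:relbig}
Let $q:Y\to G$ be a surjective morphism of smooth projective varieties with connected fibers, and let $A$ be ample on $G$. Let $D$ be a divisor on $Y$ which is big on the general fiber of $q$. If $D-q^*A$ is effective, then $D$ is big.
\end{lem}

\begin{proof}
Let $M$ be ample on $Y$. On each general fiber, $lD-M$ has a section for some $l>0$. By semicontinuity and the uncountability of $\mathbb{C}$, a single $l$ works for all general fibers. Therefore $q_*\OO(lD-M)\neq0$, and $lD-M+aq^*A$ is effective for $a\gg0$. Then
\[
(l+a)D=M+(lD-M+aq^*A)+a(D-q^*A)
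\]
is the sum of an ample and an effective divisor.
\end{proof}

\section{Proof of Theorem \ref{thm:clifford}}\label{sec:clifford}

\noindent
We first treat one cyclic cover, then a tower of them, and finally the very general curve.

\subsection{One cyclic cover}
Let $C$ be a smooth connected projective curve with a line bundle $\OO_C(1)$ of degree $h>0$. Let $\pi:C'\to C$ be a smooth connected cyclic cover of degree $k\geq2$. Assume that $\pi$ is totally ramified at $kh$ points and \'etale elsewhere. We normalize slopes on $C'$ by $\pi^*\OO_C(1)$, which has degree $kh$.

\begin{lem}\label{lem:cyclic}
Let $F$ be a semistable bundle on $C'$ of rank $r$ and slope $\mu$. Let $\mu_1\geq\dots\geq\mu_{kr}$ be the Harder--Narasimhan slopes of $\pi_*F$, each repeated as many times as the rank of its factor. Then, for every real number $c$,
\[
\sum_{i=1}^{kr}(\mu_i-c)_+\ \leq\ r\sum_{a=0}^{k-1}(\mu-a-c)_+ .
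\]
\end{lem}

\begin{proof}
Let $\gamma$ generate the Galois group. Since $\pi\circ\gamma=\pi$, the pullbacks of the adjunction map $\pi^*\pi_*F\to F$ give a map
\[
\alpha:\pi^*\pi_*F\longrightarrow \widetilde F:=\bigoplus_{i=0}^{k-1}(\gamma^i)^*F .
\]
It is an isomorphism away from the ramification points. The bundle $\widetilde F$ is semistable of slope $\mu$.

At a ramification point, choose a formal coordinate $y$ with $\gamma^*y=\zeta y$, where $\zeta$ is a primitive $k$-th root of unity. Choose a local basis $s_1,\dots,s_r$ of $F$. The sections $y^as_j$, for $0\leq a<k$, form a local basis of $\pi_*F$, and
\[
\alpha(y^as_j)=y^a\cdot\big(\zeta^{ia}(\gamma^i)^*s_j\big)_{0\leq i<k}.
\]
The Vandermonde matrix $(\zeta^{ia})$ is invertible. So, in suitable local bases, $\alpha$ is diagonal with entries $y^{b_1},\dots,y^{b_{kr}}$. Here $b_1\leq\dots\leq b_{kr}$ is the list in which each of $0,1,\dots,k-1$ occurs $r$ times. In particular, $\Lambda^w\alpha$ vanishes to order at least $b_1+\dots+b_w$ at each of the $kh$ ramification points.

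Let $U\subset\pi_*F$ be a subbundle of rank $w$, and let $U'$ be the saturation of $\alpha(\pi^*U)$ in $\widetilde F$. The map $\det\pi^*U\to\det U'$ vanishes to order at least $b_1+\dots+b_w$ at every ramification point. Together with the semistability of $\widetilde F$, this gives
\[
k\deg U+kh(b_1+\dots+b_w)\ \leq\ \deg U'\ \leq\ w\mu\, kh .
\]
Hence $\deg U/h\leq\sum_{i\leq w}(\mu-b_i)$.

Now take for $U$ the step of the Harder--Narasimhan filtration formed by the factors of slope greater than $c$. Then
\[
\sum_{i=1}^{kr}(\mu_i-c)_+=\frac{\deg U}{h}-wc\ \leq\ \sum_{i=1}^{w}(\mu-b_i-c)\ \leq\ \sum_{i=1}^{kr}(\mu-b_i-c)_+ ,
\]
as required.
\end{proof}

\subsection{A tower of cyclic covers}
Linear equations change neither $\beta$ nor the statement of Theorem \ref{thm:clifford}, so we assume that all $k_j\geq2$. Choose binary forms $f_j(x_0,x_1)$ of degree $k_j$ whose product has no repeated factor. For $0\leq j\leq m-1$, set
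\[
C_j=\{y_1^{k_1}=f_1,\ \dots,\ y_j^{k_j}=f_j\}\subset\PP^{j+1},
\]
so that $C_0=\PP^1$. Forgetting $y_j$ defines a morphism $\pi_j:C_j\to C_{j-1}$ with $\pi_j^*\OO(1)=\OO(1)$.

\medskip\noindent
Suppose that $C_{j-1}$ is smooth and connected. The map $C_{j-1}\to\PP^1$ is \'etale over the zeros of $f_j$. So $f_j$ cuts out a reduced divisor of degree $k_j\deg C_{j-1}$ on $C_{j-1}$, and $\pi_j$ is the cyclic cover of degree $k_j$ branched along this divisor. By induction, every $C_j$ is a smooth connected complete intersection, and every $\pi_j$ satisfies the hypotheses of Lemma \ref{lem:cyclic}.

\medskip\noindent
Let $\beta_j$ be the function \eqref{eq:beta} for the type $(k_1,\dots,k_j)$. Then
\[
\beta_0(t)=(t+1)_+,\qquad \beta_j(t)=\sum_{a=0}^{k_j-1}\beta_{j-1}(t-a).
\]

\begin{prop}\label{prop:tower}
Every semistable bundle $F$ on $C_j$, of rank $r$ and slope $\mu$, satisfies $h^0(F)\leq r\beta_j(\mu)$.
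\end{prop}

\begin{proof}
For $j=0$ we have $F=\OO(\mu)^{\oplus r}$, and the claim is clear. Let $j>0$, and let $\mu_i$ be the Harder--Narasimhan slopes of $\pi_{j*}F$. The inductive hypothesis, applied to each factor, gives
\[
h^0(F)=h^0(\pi_{j*}F)\leq\sum_{i=1}^{k_jr}\beta_{j-1}(\mu_i).
\]
The function $\beta_{j-1}$ is a sum of functions of the form $(t-c)_+$. We apply Lemma \ref{lem:cyclic} to each summand and obtain
\[
\sum_{i=1}^{k_jr}\beta_{j-1}(\mu_i)\leq r\sum_{a=0}^{k_j-1}\beta_{j-1}(\mu-a)=r\beta_j(\mu).\qedhere
\]
\end{proof}

\subsection{The very general curve}

\begin{proof}[Proof of Theorem \ref{thm:clifford}]
Let $T$ be the irreducible variety of tuples of forms defining a smooth complete intersection curve of the given type. Fix a rank $r$ and a degree, and hence a slope $\mu$. Let $T'\subset T$ be the set of curves carrying a semistable bundle with these invariants and with more than $r\beta(\mu)$ sections. We claim that $T'$ is closed.

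The relative moduli space $M\to T$ of semistable bundles with these invariants is projective over $T$. It is a good quotient of an open subset $R$ of a relative Quot scheme, and every such bundle occurs in the family parametrized by $R$; see \cite[Theorem 1.21]{Sim} or \cite[Theorem 4.3.7]{HL}. By semicontinuity, the locus in $R$ where $h^0>r\beta(\mu)$ is closed, and it is invariant. Its image in $M$ is therefore closed, and so is its image $T'$ in $T$.

By Proposition \ref{prop:tower}, $T'$ does not contain the curve $C_{m-1}$. Thus $T'$ is a proper closed subset. There are only countably many ranks and degrees, so the inequality holds for all semistable bundles on a very general curve. The statement on equality is the identity $\beta(t)=h^0(\OO_C(t))$.
\end{proof}

\section{Proof of Theorem \ref{thm:interp}}\label{sec:interp}

\noindent
Keep the notation \eqref{eq:n}, and let $\beta$ be the function \eqref{eq:beta} of the curves $C_K$. The following bound applies to any number of points up to $n$.

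\begin{prop}\label{prop:lower}
Let $X$ be very general, and let $1\leq l\leq n$. If a vector bundle $E$ on $X$ satisfies interpolation for $l$ points, then $\beta(\mu(E))\geq l$.
\end{prop}

\begin{proof}
A curve $C_K$ is given by the equations of $X$ and $d-1$ further equations. The curves excluded in Theorem \ref{thm:clifford} form a countable union of proper closed subsets in the space of all these equations. If $X$ is very general, none of these subsets contains all the curves $C_K\subset X$. So Theorem \ref{thm:clifford} holds for $C_K$ when $K\in G^\circ$ is very general.

There is a dense open set of reduced schemes $Z\in X^{[n]}$ such that $H^0(E)\to H^0(E|_{Z'})$ is surjective for every $Z'\subset Z$ of length $l$. By Lemma \ref{lem:birational}, its preimage in $W$ dominates $G^\circ$. Thus we can choose $C=C_K$ satisfying Theorem \ref{thm:clifford}, together with a set $Z'\subset C$ of $l$ points for which $H^0(E)\to H^0(E|_{Z'})$ is surjective.

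Let $E|_C\to F$ be the last quotient of the Harder--Narasimhan filtration. The bundle $F$ is semistable, and $\mu(F)\leq\mu(E)$. The surjection $H^0(E)\to H^0(F|_{Z'})$ factors through $H^0(F)$. Therefore
\[
l\leq\frac{h^0(F)}{\rk F}\leq\beta(\mu(F))\leq\beta(\mu(E)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interp}]
The line bundle $\OO_X(k)$ satisfies interpolation for $n'\leq N$ points, so $\iota(X,n')\leq k$. Conversely, suppose that $E$ satisfies interpolation for $n'\geq n$ points. Then it does so for $n$ points. Proposition \ref{prop:lower} and \eqref{eq:h0} give
\[
\beta(\mu(E))\geq n=\beta(k).
\]
Since $\beta$ is zero up to $-1$ and strictly increasing afterwards, $\mu(E)\geq k$.
\end{proof}

\section{Proof of Theorem \ref{thm:big}}\label{sec:big}

\noindent
We prove bigness on the fibers of $q:W\to G^\circ$ first, then on $X^{[n]}$. At the end we check the inequality \eqref{eq:ineq}.

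\subsection{Symmetric products}
Let $S$ be a projective K3 surface and let $n\geq2$. With $\delta=\frac12B$, the Beauville--Bogomolov form gives an orthogonal decomposition
\[
H^2(S^{[n]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta,\qquad(\delta,\delta)=-2(n-1).
\]
It identifies $H_2(S^{[n]},\ZZ)$ with the dual lattice $H^2(S,\ZZ)\oplus\ZZ\frac{\delta}{2n-2}$. We use the following result.

\begin{theorem}[{\cite[Theorem 12.2, Proposition 12.6]{BM}, \cite[Theorem 1, Proposition 2]{BHT}}]\label{thm:BHT}
Every extremal ray of the closed cone of curves of $S^{[n]}$ is spanned by a class $R$ with $(R,R)\geq0$, or by an integral class $R$ with $(R,R)\geq-\frac{n+3}{2}$.
\end{theorem}

\begin{prop}\label{prop:sym}
Let $g\geq2$, $n\geq2$ and $e>0$ satisfy \eqref{eq:ineq}. For every smooth curve $C$ of genus $g$ and every line bundle $L$ of degree $e$ on $C$, the line bundle $\det L^{[n]}$ is big on $C^{(n)}$.
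\end{prop}

\begin{proof}
Choose a K3 surface $S$ with $\Pic S=\ZZ A$, where $A$ is ample and $A^2=2g-2$. We claim that
\[
P=\frac{e}{2g-2}\,A_n-\delta
\]
is ample on $S^{[n]}$.

Let $R$ span one of the two extremal rays of the cone of curves, chosen as in Theorem \ref{thm:BHT}. Write $R=cA_n-\frac{s}{2n-2}\delta$. Then
\[
P\cdot R=ec-s,\qquad (R,R)=(2g-2)c^2-\frac{s^2}{2n-2}.
\]
The class $A_n$ is nef, so $c\geq0$. If $c=0$, then $R$ spans the ray contracted by the Hilbert--Chow morphism. On this ray $s=\delta\cdot R<0$, so $P\cdot R>0$.

Suppose that $c>0$. If $(R,R)\geq0$, then $s^2\leq4(n-1)(g-1)c^2$. Otherwise $R$ is integral, so $c\geq1$ because $A$ is primitive, and
\[
s^2\leq(2n-2)\Big((2g-2)c^2+\frac{n+3}{2}\Big)\leq(n-1)(4g+n-1)c^2.
\]
In both cases \eqref{eq:ineq} gives $s<ec$. Thus $P$ is positive on both extremal rays, and it is ample by Kleiman's criterion.

Let $\Gamma\in|A|$ be a smooth curve. It has genus $g$, and $A|_\Gamma$ has degree $2g-2$. Let $M$ be any line bundle of degree $e$ on $\Gamma$. By \eqref{eq:det}, the restriction of $P$ to $\Gamma^{(n)}$ is numerically equivalent to $\det M^{[n]}$. So $\det M^{[n]}$ is ample.

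The moduli stack of pairs consisting of a smooth curve of genus $g$ and a line bundle of degree $e$ is irreducible. Hence $(\Gamma,M)$ and $(C,L)$ belong to one family over an irreducible base. Ampleness is an open condition, so the determinant of the tautological bundle is ample for the generic member of this family. For the generic member, $h^0$ of its $l$-th power therefore grows like a positive multiple of $l^n$. By upper semicontinuity, $h^0\big((\det L^{[n]})^{\otimes l}\big)$ is at least as large for every $l$. Thus $\det L^{[n]}$ is big.
\end{proof}

\subsection{From the fibers to the Hilbert scheme}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:big}]
Put $D=kH-\frac12B=c_1(\OO_X(k)^{[n]})$. Choose a smooth projective compactification $Y$ of $W$ on which $p$ and $q$ extend to morphisms $p:Y\to X^{[n]}$ and $q:Y\to G$. Since $W$ is proper over $G^\circ$, we have $q^{-1}(G^\circ)=W$. So the general fiber of $q$ is $C_K^{(n)}$. The restriction of $p^*D$ to this fiber is $\det\OO_{C_K}(k)^{[n]}$, which is big by Proposition \ref{prop:sym}.

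Let $Q$ be the universal quotient bundle on $G$. It has rank $n$, and $\det Q$ is ample. On $W$, the subspace $K$ vanishes on $Z$. Therefore the evaluation map
\[
H^0(\OO_X(k))\otimes\OO_Y\longrightarrow p^*\OO_X(k)^{[n]}
\]
kills the pullback of the universal subbundle on $W$, and hence on all of $Y$. It induces a map $q^*Q\to p^*\OO_X(k)^{[n]}$ between bundles of rank $n$. This map is generically an isomorphism by Lemma \ref{lem:birational}. Its determinant shows that $p^*D-q^*\det Q$ is effective.

By Lemma \ref{lem:relbig}, $p^*D$ is big. Since $p$ is birational, $D$ is big. Then $D-\epsilon H$ is big for small rational $\epsilon>0$, so $\sigma(X,n)<k$.
\end{proof}

\subsection{The numerical condition}

\begin{proof}[Proof of the remaining assertions of Theorem \ref{thm:big}]
Let $X=\PP^d$ with $d\geq3$, and let $k\geq10$. Then
\[
e=k^d,\qquad 2g-2=k^{d-1}\big((d-1)k-d-1\big),\qquad n-1=\binom{k+d}{d}-d .
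\]
In particular $g\geq2$ and $n\geq2$.

For $d=3$, expanding gives
\[
36\big(e^2-(n-1)(4g+n-1)\big)=k^4(11k^2-108k-34)+k^2(684k-697)+144 .
\]
For $k=10$ the right side equals $36\cdot13179$. For $k\geq11$ each of its three terms is positive.

For $d\geq4$, put $\rho_d=\prod_{i=1}^d\big(\frac1i+\frac1{10}\big)$. Then $\rho_d<1$ and
\[
n-1<\binom{k+d}{d}=k^d\prod_{i=1}^d\Big(\frac1i+\frac1k\Big)\leq\rho_dk^d,\qquad 4g\leq2(d-1)k^d .
\]
It follows that $(n-1)(4g+n-1)<(2d-1)\rho_d\,e^2$. We have $7\rho_4=0.7007<1$. Passing from $d$ to $d+1$ multiplies $(2d-1)\rho_d$ by at most $\frac97\cdot\frac3{10}<1$. This proves \eqref{eq:ineq}.

Finally, let $X$ be any complete intersection of dimension $d\geq3$. As $k\to\infty$, we have $n\sim e/d!$ and $4g\sim2(d-1)e$. Hence
\[
\frac{(n-1)(4g+n-1)}{e^2}\longrightarrow\frac1{d!}\Big(2d-2+\frac1{d!}\Big)\leq\frac{25}{36}<1 .\qedhere
\]
\end{proof}

\noindent
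Theorem A is the case $X=\PP^d$ of Theorems \ref{thm:interp} and \ref{thm:big}.

\begin{remark}
For $d\geq3$ the divisor $B$ may be reducible, but its other components do not account for the missing classes. Let $\Gamma_1\subset X^{[n]}$ be the curve obtained by moving one point along a curve that avoids the other $n-1$ points. Let $\Gamma_2$ be a line in the Hilbert--Chow fiber over a cycle with exactly one double point. Both curves lie in the smooth locus, and they meet no component of $B$ except the one whose general member has one double point. Their intersection numbers with $H$ and $B$ form an invertible matrix. So intersecting with $\Gamma_1$ and $\Gamma_2$ defines a projection onto the plane spanned by $H$ and $B$ that kills all other components of $B$. Therefore, in the situation of Theorem A, the effective class $(k-\epsilon)H-\frac12B$ is not a limit of nonnegative combinations of classes $[D_E]$ and components of $B$.
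\end{remark}

\begin{remark}
Our results concern the classes $[D_E]$, as does the theorem of \cite{Hui2}. We make no claim about the individual components of a reducible $D_E$. The proof does not determine the value of $\sigma(X,n)$.
\end{remark}

\section{Explicit Examples}\label{sec:examples}

\subsection*{Surfaces in $\PP^3$}
The Hilbert scheme of points on a smooth surface is smooth and irreducible. For a very general surface $X\subset\PP^3$ of degree at least $4$, the Noether--Lefschetz theorem gives $\Pic X=\ZZ\cdot\OO(1)$. So $X^{[n]}$ has Picard rank two, as for the plane, and its effective cone is bounded by $B$ and $\sigma(X,n)H-\frac12B$.

\begin{prop}\label{prop:surface}
Let $X\subset\PP^3$ be a very general surface of degree $a\geq9$. Then
\[
\sigma(X,83)<\iota(X,83)=6 .
\]
In particular, no Brill--Noether divisor spans an edge of the effective cone of $X^{[83]}$.
\end{prop}

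\begin{proof}
Take $k=6$. Then $N=84$, $n=83$, $e=36a$ and $2g-2=6a(a+2)$. Therefore
\[
e^2-(n-1)(4g+n-1)=312a^2-1968a-7052 .
\]
This equals $508$ for $a=9$ and is increasing for $a\geq9$. Now apply Theorems \ref{thm:interp} and \ref{thm:big}.
\end{proof}

\subsection*{The interpolation problem on $\PP^d$}
On projective space, Theorem \ref{thm:interp} finds every number of points for which the least slope is a given positive integer.

\begin{prop}
Let $d\geq2$, $k\geq1$ and $N=\binom{k+d}{d}$. Then $\iota(\PP^d,l)=k$ if and only if $N-d+1\leq l\leq N$.
\end{prop}

\begin{proof}
The function $\iota(\PP^d,l)$ is nondecreasing in $l$. By Theorem \ref{thm:interp}, it suffices to show that $\iota(\PP^d,N+1)>k$ and $\iota(\PP^d,N-d)<k$.

We have $N+1\leq\binom{k+1+d}{d}-d+1$, so Proposition \ref{prop:lower} applies with $k+1$ in place of $k$ and $l=N+1$. The corresponding function $\beta$ is continuous and satisfies $\beta(k)=N$. Hence $\iota(\PP^d,N+1)>k$.

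Now let $Z$ be general of length $N-d$, and let $x$ be a further general point. By Lemma \ref{lem:birational}, the forms of degree $k$ vanishing on $Z\cup\{x\}$ cut out an irreducible curve. The $d$-dimensional space $K'=H^0(\II_Z(k))$ contains a form that does not vanish at $x$, so its base locus is finite. Choose a hyperplane $\Lambda$ that misses this base locus. A basis of $K'$ restricts to a regular sequence on $\Lambda$. So, for $j\gg0$, the map
\begin{equation}\label{eq:mult}
H^0(\OO_\Lambda(j))\otimes K'\longrightarrow H^0(\OO_\Lambda(k+j))
\end{equation}
is surjective. Define $E$ by
\[
0\longrightarrow E\longrightarrow H^0(\OO_\Lambda(j))\otimes\OO(k)\longrightarrow\OO_\Lambda(k+j)\longrightarrow0 .
\]
This is a vector bundle of rank $r=h^0(\OO_\Lambda(j))$ and slope $k-\frac1r$.

Since $Z$ misses $\Lambda$, we have $E|_Z=H^0(\OO_\Lambda(j))\otimes\OO_Z(k)$. Any section of $E|_Z$ lifts to the middle term of the sequence, because $Z$ imposes independent conditions in degree $k$. By the surjectivity of \eqref{eq:mult}, we can correct the lift by a section vanishing on $Z$ so that it lies in $H^0(E)$. Thus $H^0(E)\to H^0(E|_Z)$ is surjective. This is an open condition on $Z$, so $E$ satisfies interpolation for $N-d$ points.
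\end{proof}

\subsection*{Small cases}
In higher dimension, the inequality \eqref{eq:ineq} already holds for some $k<10$. In each row of the table, the last column is positive, so $\sigma(X,n)<\iota(X,n)=k$.

\medskip
\begin{center}
\begin{tabular}{c|cc|ccc|c}
$X$ & $k$ & $n$ & $\deg C$ & $g$ & $e$ & $e^2-(n-1)(4g+n-1)$\\[1mm] \hline
very general surface of degree $9$ & $6$ & $83$ & $54$ & $298$ & $324$ & $508$\\
$\PP^3$ & $10$ & $284$ & $100$ & $801$ & $1000$ & $13179$\\
$\PP^4$ & $4$ & $67$ & $64$ & $225$ & $256$ & $1780$\\
$\PP^5$ & $3$ & $52$ & $81$ & $244$ & $243$ & $6672$\\
$\PP^7$ & $2$ & $30$ & $64$ & $129$ & $128$ & $579$
\end{tabular}
\end{center}

\end{document}
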